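\documentclass[10pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,dsfont,enumerate}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Su}{\mathcal{S}}
\newcommand{\Uo}{\mathcal{U}}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dom}{dom}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{Large Deviations in Constrained Pinning Models\\ by Counting Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Ref.~\cite{Models} Zamparo describes the fluctuations of extensive
observables in renewal models of Statistical Mechanics through a large
deviation principle for deterministic rewards in the constrained
pinning model. We give a short proof of this principle. The cumulative
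reward of a system of size $t$ depends only on a partition of the
integer $t$, so it takes $e^{o(t)}$ values and can be studied one
value at a time. A geometric series and the Fenchel-Moreau theorem
then identify the rate function, and the lower bound follows by
repeating a single block. No limit theorem of probability and no
compactness argument is used. The upper bound comes out for all sets,
and both bounds hold for arbitrary deterministic rewards in a normed
space. We also give short proofs of the other three theorems of
Ref.~\cite{Models}, which concern the shape of the rate function and
the critical model.
\end{abstract}

\section{Introduction}

A {\it renewal model} is built from independent waiting times between
the occurrences of an event. If time is read as position along a
chain, each occurrence receives a Boltzmann weight, and the chain is
required to end with an occurrence, then one obtains the {\it
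constrained pinning model} of polymer physics \cite{Giac}. Zamparo
\cite{Models} showed that the Poland-Scheraga, Fisher-Felderhof,
Wako-Sait\^o-Mu\~noz-Eaton, and Tokar-Dreyss\'e models all have this
form. Their extensive observables are sums of {\it deterministic
rewards}, that is, of functions of the waiting times. Theorem 1 of
Ref.~\cite{Models} is a large deviation principle for such sums.

The G\"artner-Ellis theorem does not yield this principle, because the
limiting cumulant generating function need not be differentiable. In
Ref.~\cite{Models} the principle is deduced from the theory of
Ref.~\cite{Discrete}, which covers random rewards in a separable
Banach space. That theory first constructs a weak large deviation
principle from super-additivity on convex sets. It then finds the
cumulant generating function from a renewal equation, identifies the
rate function, and extends the upper bound from compact sets to convex
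and closed ones. Den Hollander and Zamparo \cite{Quenched} have
carried the super-additive approach over to random environments.
Non-constrained renewal processes have been treated through empirical
measures by Lefevere, Mariani, and Zambotti \cite{LMZ}, and through
the sharp form of Cram\'er's theorem by Zamparo \cite{Continuous}.

The present paper proves theorem 1 of Ref.~\cite{Models} directly. A
sum of deterministic rewards ignores the order of the waiting times,
so the number of its possible values is subexponential. On the
exponential scale, the weight of any set is therefore the weight of its
heaviest point. This removes the need for a preliminary weak
principle, for the asymptotics of a renewal equation, for exponential
tightness, and for a separate treatment of convex sets. The count is
specific to deterministic rewards, and we do not recover the results
of Ref.~\cite{Discrete} on random rewards.

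Each ingredient has a history. Counting the types of a renewal
sequence by integer partitions is an idea of Csisz\'ar and Shields
\cite{CS} in universal coding; see Ref.~\cite{ChenMa} for a recent use
in prediction. Obtaining convexity from concatenation goes back to
Ruelle \cite{Ruelle}, Lanford \cite{Lanford}, and Bahadur and Zabell
\cite{BZ}, and is the starting point of Ref.~\cite{Discrete}.
Computing the conjugate of the rate function first, and inverting
afterwards, is also the plan of the short proof of Cram\'er's theorem
by Cerf and Petit \cite{CP}. Our contribution is to observe that the
partition count lets both steps be performed on single points, where
they become elementary.

Sect.~\ref{sec:model} presents the model and states the large
deviation principle. Sect.~\ref{sec:proof} contains its complete
proof. Sect.~\ref{sec:I} turns to theorems 2, 3, and 4 of
Ref.~\cite{Models}, whose proofs are completed in the appendices.
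Neither Sect.~\ref{sec:I} nor the appendices are needed for the large
deviation principle.

\section{The Model and Its Large Deviations}
\label{sec:model}

This section fixes the setting, which is that of Ref.~\cite{Models},
and states the main theorem.

\subsection{The Constrained Pinning Model}

Let the {\it waiting times} $S_1,S_2,\ldots$ be independent and
identically distributed in $\{1,2,\ldots\}\cup\{\infty\}$ under a law
$\prob$. Put $T_i:=S_1+\cdots+S_i$, $p(s):=\prob[S_1=s]$, and
$\Su:=\{s<\infty:p(s)>0\}$. Given a real function $v$, the {\it
potential}, the constrained pinning model of size $t$ is the law
$\prob_t^c$ with density
\[
\frac{d\prob_t^c}{d\prob}:=\frac{U_te^{H_t}}{Z_t^c},\qquad
U_t:=\sum_{i\ge1}\mathds{1}_{\{T_i=t\}},\qquad
H_t:=\sum_{i\ge1}v(S_i)\mathds{1}_{\{T_i\le t\}},
\]
where $Z_t^c:=\Ex[U_te^{H_t}]$. We write $a(s):=e^{v(s)}p(s)$.

\begin{assumption}
\label{ass1}
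The set $\Su$ is nonempty and has greatest common divisor $1$.
\end{assumption}

\begin{assumption}
\label{ass2}
There is a real number $z_o$ such that $a(s)\le e^{z_os}$ for all $s\ge1$.
\end{assumption}

By assumption \ref{ass1} there is an integer $t_o\ge1$ such that every
$t\ge t_o$ is a sum of elements of $\Su$. In particular, $Z_t^c>0$ for
$t\ge t_o$.

\subsection{Deterministic Rewards and the Main Theorem}

For a function $f$ with values in $\Rl^d$, the {\it cumulative reward}
is $W_t:=\sum_{i\ge1}f(S_i)\mathds{1}_{\{T_i\le t\}}$.

\begin{assumption}
\label{ass3}
If $\Su$ is infinite, then $f(s)/s$ tends to some $r\in\Rl^d$ as
$s\to\infty$ in $\Su$.
\end{assumption}

Hence $\|f(s)\|\le Ms$ on $\Su$ for some $M<\infty$. For
$k,w\in\Rl^d$ and $\zeta\in\Rl$ define
\begin{gather*}
\Phi(k,\zeta):=\sum_{s\ge1}a(s)\,e^{k\cdot f(s)-\zeta s},\qquad
z(k):=\inf\big\{\zeta\in\Rl:\Phi(k,\zeta)\le1\big\},\\
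J(w):=\sup_{k\in\Rl^d}\big\{w\cdot k-z(k)\big\},\qquad I(w):=J(w)+z(0).
\end{gather*}

\begin{theorem}
\label{main}
Under assumptions \ref{ass1}, \ref{ass2}, and \ref{ass3}:
\begin{enumerate}[{\upshape(a)}]
\item $z$ is finite and convex on $\Rl^d$, and $I$ is a lower
semicontinuous proper convex function;
\item every open set $G\subseteq\Rl^d$ satisfies
\[
\liminf_{t\uparrow\infty}\frac1t\ln\prob_t^c\bigg[\frac{W_t}{t}\in G\bigg]\ge-\inf_{w\in G}I(w);
\]
\item every set $F\subseteq\Rl^d$ satisfies
\[
\limsup_{t\uparrow\infty}\frac1t\ln\prob_t^c\bigg[\frac{W_t}{t}\in F\bigg]\le-\inf_{w\in F}I(w).
\]
\end{enumerate}
\end{theorem}

This is theorem 1 of Ref.~\cite{Models}, except that part (c) is
stated there for closed sets and Borel convex sets only. Arbitrary
sets raise no measurability issue, since $W_t$ takes finitely many
values.

\section{A Proof by Counting Partitions}
\label{sec:proof}

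We first record three properties of the weights of the individual
values of $W_t$. We then express $z$ and $J$ through these weights and
read off the two bounds.

\subsection{The Weight of a Single Value}

For $t\ge1$ and $x\in\Rl^d$ set
\[
m_t(x):=\Ex\big[\mathds{1}_{\{W_t=x\}}U_te^{H_t}\big]
=\sum_{n\ge1}\ \sum_{\substack{s_1+\cdots+s_n=t\\ f(s_1)+\cdots+f(s_n)=x}}a(s_1)\cdots a(s_n).
\]
Let $A_t:=\{x:m_t(x)>0\}$, which is nonempty for $t\ge t_o$.

The sum $f(s_1)+\cdots+f(s_n)$ depends only on the partition of $t$
with parts $s_1,\ldots,s_n$. A partition is determined by the
multiplicities of $1,\ldots,\lfloor\sqrt t\rfloor$ and by the list of
its parts larger than $\sqrt t$, which we pad with zeros to length
$\lfloor\sqrt t\rfloor$. These are $2\lfloor\sqrt t\rfloor$ integers
between $0$ and $t$, so
\begin{equation}
\label{count}
|A_t|\le K_t:=(t+1)^{2\sqrt t}=e^{o(t)}.
\end{equation}
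For fixed $t$ and $\tau$, concatenating a sequence of sum $t$ with a
sequence of sum $\tau$ is an injective operation. It adds rewards and
multiplies weights, so
\begin{equation}
\label{concat}
m_{t+\tau}(x+y)\ge m_t(x)\,m_\tau(y).
\end{equation}
Finally, sorting all finite sequences by their sum and reward, or else
by their number of terms, gives the identity in $[0,\infty]$
\begin{equation}
\label{geom}
\sum_{t\ge1}\sum_{x\in A_t}m_t(x)\,e^{k\cdot x-\zeta t}=\sum_{n\ge1}\Phi(k,\zeta)^n.
\end{equation}

\subsection{Identifying the Rate Function}

Consider the nonempty set
\[
E:=\Big\{(w,c)\in\Rl^d\times\Rl\,:\,m_t(tw)\ge e^{-ct}\mbox{ for some }t\ge1\Big\}.
\]
Thus $(w,c)\in E$ when one finite system realizes the reward $w$ per
site at a cost of at most $c$ per site.

\begin{lemma}
\label{lem:z}
For every $k\in\Rl^d$
\[
z(k)=\sup_{t\ge1,\ x\in A_t}\frac{k\cdot x+\ln m_t(x)}{t}=\sup_{(w,c)\in E}\{k\cdot w-c\}.
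\]
\end{lemma}

\noindent{\it Proof.}
The two suprema are equal by the definition of $E$. Call their value
$\bar z$. If $\zeta>\bar z$, then by (\ref{count}) the left-hand side
of (\ref{geom}) is at most $\sum_tK_te^{(\bar z-\zeta)t}<\infty$.
Hence $\Phi(k,\zeta)<1$ and $z(k)\le\zeta$. This shows that
$z(k)\le\bar z$.

Conversely, let $\Phi(k,\zeta)\le1$. Then $a(s)e^{k\cdot f(s)-\zeta
s}$ is a waiting time distribution, with any missing mass placed at
$\infty$. Under this distribution, the event $\{U_t=1,\,W_t=x\}$ has
probability $m_t(x)e^{k\cdot x-\zeta t}$. This number is thus at most
$1$ for all $t$ and $x$, which means that $\bar z\le\zeta$. Hence
$\bar z\le z(k)$. \hfill$\square$

\medskip

By the lemma, $z$ is convex and never equals $-\infty$. There are
$2^{t-1}$ sequences of positive integers with sum $t$, so $m_t(x)\le
2^te^{z_ot}$. Since $\|x\|\le Mt$ on $A_t$, the lemma also gives
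$z(k)\le M\|k\|+z_o+\ln2<\infty$.

The next lemma uses the Fenchel-Moreau theorem (\cite{Brezis}, theorem
1.11): if $\varphi$ is a lower semicontinuous proper convex function
and $\varphi^\star(k):=\sup_w\{k\cdot w-\varphi(w)\}$, then
$\varphi(w)=\sup_k\{k\cdot w-\varphi^\star(k)\}$.

\begin{lemma}
\label{lem:J}
$J$ is a lower semicontinuous proper convex function, and
$\cl E=\{(w,c):c\ge J(w)\}$.
\end{lemma}

\noindent{\it Proof.}
If $m_t(tw)\ge e^{-ct}$ and $m_\tau(\tau w')\ge e^{-c'\tau}$, then
(\ref{concat}) gives
\[
m_{2t\tau}\big(t\tau(w+w')\big)\ge m_t(tw)^\tau\,m_\tau(\tau w')^t\ge e^{-(c+c')t\tau}.
\]
So $E$ contains the midpoint of any two of its points, and its closure
$\cl E$ is convex. Moreover, $\cl E$ is nonempty, is stable under
increasing $c$, and lies in $\{c\ge-z(0)\}$ by lemma \ref{lem:z}. It
is therefore the epigraph of a lower semicontinuous proper convex
function $\varphi$. Lemma \ref{lem:z} says that $\varphi^\star=z$, and
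the Fenchel-Moreau theorem gives $\varphi=J$. \hfill$\square$

\medskip

Part (a) of theorem \ref{main} is now proved.

\subsection{The Large Deviation Bounds}

For $B\subseteq\Rl^d$ let $\mu_t(B)$ be the sum of $m_t(x)$ over the
$x\in A_t$ with $x/t\in B$. Then $\prob_t^c[W_t/t\in
B]=\mu_t(B)/Z_t^c$ and $Z_t^c=\mu_t(\Rl^d)$.

\paragraph{The upper bound.}
For $x\in A_t$ the point $(x/t,-t^{-1}\ln m_t(x))$ belongs to $E$, so
$m_t(x)\le e^{-tJ(x/t)}$ by lemma \ref{lem:J}. By (\ref{count}), every
set $F$ satisfies
\begin{equation}
\label{upper}
\mu_t(F)\le K_t\,e^{-t\inf_FJ}.
\end{equation}

\paragraph{The lower bound.}
Let $G$ be open. Take $(w,c)\in E$ with $w\in G$, and $\tau$ such that
$m_\tau(\tau w)\ge e^{-c\tau}$. Fix a point $y_j\in A_j$ for each of
the finitely many $j$ with $t_o\le j<t_o+\tau$. Every large $t$ can be
written as $t=n\tau+j$ with such a $j$. The point $(n\tau w+y_j)/t$
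tends to $w$ as $t\uparrow\infty$, so it eventually lies in $G$. From
then on, (\ref{concat}) gives
\[
\mu_t(G)\ge m_t(n\tau w+y_j)\ge e^{-cn\tau}\,m_j(y_j).
\]
Hence $\liminf_t t^{-1}\ln\mu_t(G)\ge-c$. Since $G$ is open, lemma
\ref{lem:J} shows that every point $(w',J(w'))$ with $w'\in G$ and
$J(w')<\infty$ is a limit of such pairs $(w,c)$. Therefore
\begin{equation}
\label{lower}
\liminf_{t\uparrow\infty}\frac1t\ln\mu_t(G)\ge-\inf_GJ.
\end{equation}

\paragraph{The normalization.}
With $F=G=\Rl^d$, the bounds (\ref{upper}) and (\ref{lower}) give
$\lim_t t^{-1}\ln Z_t^c=-\inf J$. This equals $z(0)$ by lemmas
\ref{lem:z} and \ref{lem:J}. Dividing $\mu_t$ by $Z_t^c$ in
(\ref{lower}) and (\ref{upper}) yields parts (b) and (c). The proof of
theorem \ref{main} is complete. \hfill$\square$

\subsection{Arbitrary Deterministic Rewards}

Assumption \ref{ass3} served only to show that $z(k)<\infty$ for
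$k\ne0$, and the dimension played no role. Let $f$ be any function
with values in a real normed space, and let $k$ range over the
topological dual. The Fenchel-Moreau theorem holds in this setting
\cite{Brezis}, and the proof of lemma \ref{lem:z} allows the value
$+\infty$. So, under assumptions \ref{ass1} and \ref{ass2} alone, the
same proof gives all of theorem \ref{main} except the finiteness of
$z$ away from the origin. For comparison, Ref.~\cite{Discrete} allows
random rewards, but obtains the upper bound for all closed sets only
in finite dimension and under an exponential moment condition.

\section{The Rate Function and the Critical Model}
\label{sec:I}

We return to $\Rl^d$ and to assumptions \ref{ass1}, \ref{ass2}, and
\ref{ass3}. In Ref.~\cite{Models} the remaining theorems rest on a
computation of all directional derivatives of $z$. Here lemma
\ref{lem:sub} takes the place of that computation.

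\subsection{Subgradients of the Function $z$}

If $\Su$ is finite, let $r:=f(s_o)/s_o$ for some fixed $s_o\in\Su$. Put
\[
\ell:=\limsup_{s\uparrow\infty}\frac{\ln a(s)}{s},\qquad
\theta(k):=\Phi(k,k\cdot r+\ell),\qquad
\Theta:=\{k:\theta(k)\le1\},
\]
with $\theta:=\infty$ if $\ell=-\infty$. Put also
\[
q_k(s):=a(s)\,e^{k\cdot f(s)-z(k)s},\qquad
\nu(k):=\frac{\sum_sf(s)\,q_k(s)}{\sum_ss\,q_k(s)},
\]
the vector $\nu(k)$ being defined when its denominator is finite.

Replacing $f(s)$ by $f(s)-rs$ subtracts $k\cdot r$ from $z(k)$ and
turns $I$ into $I(\cdot+r)$. It subtracts $r$ from $\nu$ and,
$\prob_t^c$-almost surely, from $W_t/t$. It leaves $\theta$ and $q_k$
unchanged. We therefore {\it take $r=0$ in all arguments below}, while
stating the lemma and the theorems for general $r$.

By monotone convergence, $\Phi(k,\zeta)\le1$ if and only if $\zeta\ge
z(k)$. In particular, $\sum_sq_k(s)\le1$. Since $f(s)=o(s)$ along
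$\Su$, the root test shows that $\Phi(k,\zeta)=\infty$ for
$\zeta<\ell$. It also shows that the series converges locally
uniformly for complex $(k,\zeta)$ with $\mathrm{Re}\,\zeta>\ell$, so
that $\Phi$ is analytic there. Consequently
\begin{equation}
\label{Theta}
z\ge\ell\qquad\mbox{and}\qquad\Theta=\{k:z(k)=\ell\}.
\end{equation}
The finite convex function $z$ is continuous, so $\Theta^c$ is open.
For $k\in\Theta^c$ we have $\Phi(k,z(k))=1$ by continuity in $\zeta$,
and $\partial_\zeta\Phi(k,z(k))=-\sum_ss\,q_k(s)$ is finite and
negative. As in Ref.~\cite{Models}, the analytic implicit function
theorem shows that $z$ is analytic on $\Theta^c$. Differentiating
$\Phi(k,z(k))=1$ once and twice gives, for $k\in\Theta^c$ and
$u\in\Rl^d$,
\begin{equation}
\label{Hess}
\nabla z(k)=\nu(k),\qquad
u\cdot\nabla^2z(k)\,u=\frac{\sum_s[u\cdot f(s)-s\,u\cdot\nu(k)]^2\,q_k(s)}{\sum_ss\,q_k(s)}.
\end{equation}

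We say that the rewards have {\it full dimension} if
$\{f(s)/s\}_{s\in\Su}$ lies in no affine hyperplane. The next lemma,
proved in appendix \ref{app:sub}, applies on $\Theta$ and $\Theta^c$
alike. The symbol $\partial$ denotes the subdifferential.

\begin{lemma}
\label{lem:sub}
Let $w\in\partial z(k)$ with $w\ne r$. Then:
\begin{enumerate}[{\upshape(a)}]
\item $\sum_sq_k(s)=1$ and $\sum_ss\,q_k(s)<\infty$;
\item if the rewards have full dimension, then $\partial I(w)=\{k\}$
and $w\in\inter(\dom I)$.
\end{enumerate}
\end{lemma}

\subsection{Smoothness and Affine Stretches of $I$}

Let $\Uo:=\{\nu(k):k\in\Theta^c\}$. The following theorem contains
theorems 2 and 3 of Ref.~\cite{Models} and is proved in appendix
\ref{app:shape}.

\begin{theorem}
\label{shape}
If the rewards have full dimension, then:
\begin{enumerate}[{\upshape(a)}]
\item $\Uo$ is an open subset of $\dom I$, and $I$ is analytic on
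$\Uo$ and continuously differentiable on $\inter(\dom
I)\setminus\{r\}$. If $r\notin\Uo$, then $\partial I(r)=\Theta$;
\item if $z$ is differentiable everywhere, then $I$ is strictly convex
on $\inter(\dom I)$ and $\inter(\dom I)\setminus\{r\}\subseteq\Uo$;
\item if $z$ is not differentiable at some point, then $r\notin\Uo$
and $I$ is not strictly convex on $\inter(\dom I)$.
\end{enumerate}
\end{theorem}

\subsection{Convergence of the Scaled Cumulative Reward}

Set $\rho:=r$ if $\theta(0)\le1$ and $\partial z(0)$ is a singleton,
and $\rho:=\nu(0)$ otherwise. In the second case $\nu(0)$ exists,
either because $0\in\Theta^c$ or by lemma \ref{lem:sub}. Our last
statement is theorem 4 of Ref.~\cite{Models}. It does not require full
dimension and is proved in appendix \ref{app:conv}.

\begin{theorem}
\label{conv}
Write $\pi_t(\delta):=\prob_t^c[\|W_t/t-\rho\|\ge\delta]$. Then:
\begin{enumerate}[{\upshape(a)}]
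\item $\lim_t\pi_t(\delta)=0$ for every $\delta>0$;
\item the convergence is exponential, meaning that $\limsup_t
t^{-1}\ln\pi_t(\delta)<0$ for every $\delta>0$, if and only if
$\partial z(0)$ is a singleton.
\end{enumerate}
\end{theorem}

\appendix

\section{Tools from Convex Analysis}

The appendices use three standard facts about a lower semicontinuous
proper convex function $\varphi$ on $\Rl^d$.
\begin{enumerate}
\item[(C1)] The conditions $w\in\partial\varphi(k)$,
$k\in\partial\varphi^\star(w)$, and
$\varphi(k)+\varphi^\star(w)=k\cdot w$ are equivalent (\cite{Rock},
theorem 23.5).
\item[(C2)] The convex set $\partial\varphi(x)$ is nonempty and
bounded if and only if $x\in\inter(\dom\varphi)$ (\cite{Rock}, theorem
23.4).
\item[(C3)] $\varphi$ is differentiable at $x\in\dom\varphi$ if and
only if $\partial\varphi(x)$ is a singleton, whose element is then the
gradient. The gradient is continuous on the set where it exists
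(\cite{Rock}, theorems 25.1 and 25.5).
\end{enumerate}
For $\varphi=z$, (C1) says that $w\in\partial z(k)$, $k\in\partial
I(w)$, and $I(w)=w\cdot k-z(k)+z(0)$ are equivalent.

\section{Proof of lemma \ref{lem:sub}}
\label{app:sub}

\subsection*{Part (a)}

Put $g(s):=w\cdot f(s)-\|w\|^2s/2$. Since $r=0$ and $w\ne0$, we have
$g(s)\le-\|w\|^2s/4$ for all $s\in\Su$ outside a finite set. For
$\epsilon>0$ the subgradient inequality gives $z(k+\epsilon
w)>z(k)+\epsilon\|w\|^2/2$. Hence
\[
\sum_sq_k(s)\,e^{\epsilon g(s)}=\Phi\big(k+\epsilon w,\,z(k)+\epsilon\|w\|^2/2\big)>1\ge\sum_sq_k(s).
\]
Letting $\epsilon\downarrow0$, we get $\sum_sq_k(s)=1$ by dominated
convergence. The display also shows that
$\sum_sq_k(s)(1-e^{\epsilon g(s)})/\epsilon<0$. Outside the above
finite set the terms are non-negative, so Fatou's lemma gives
$\sum_sq_k(s)[-g(s)]\le0$. The bound on $g$ then forces
$\sum_ss\,q_k(s)<\infty$.

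\subsection*{Part (b)}

By (C1), $k\in\partial I(w)$ and $z$ is affine on the convex set
$\partial I(w)$. Let $h\in\partial I(w)$ and $b:=(h+k)/2$. Then
$q_b=\sqrt{q_hq_k}$. Part (a) applies at $h$, $k$, and $b$, so
\[
\sum_s\Big(\sqrt{q_h(s)}-\sqrt{q_k(s)}\Big)^2=1+1-2=0.
\]
Thus $(h-k)\cdot f(s)/s=z(h)-z(k)$ for all $s\in\Su$, and full
dimension gives $h=k$. Finally, $w\in\inter(\dom I)$ by (C2).

\section{Proof of theorem \ref{shape}}
\label{app:shape}

\subsection*{Part (a)}

Let $k\in\Theta^c$. By (\ref{Hess}) and full dimension, the Jacobian
matrix $\nabla^2z(k)$ of $\nu$ is positive definite. By the analytic
inverse function theorem, $\nu$ has an analytic local inverse $\kappa$
from a neighborhood of $\nu(k)$ into $\Theta^c$. On that neighborhood
(C1) gives $I(w)=w\cdot\kappa(w)-z(\kappa(w))+z(0)$. So $\Uo$ is open,
and $I$ is finite and analytic on it.

At each nonzero $w\in\inter(\dom I)$ the function $I$ has a
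subgradient by (C2), which is unique by (C1) and lemma \ref{lem:sub}.
Continuous differentiability follows from (C3).

By (C1), $\partial I(0)$ is the set of minimizers of $z$. Every point
of $\Theta$ is a minimizer by (\ref{Theta}), while $k\in\Theta^c$ is a
minimizer if and only if $\nu(k)=0$. Hence $0\notin\Uo$ implies
$\partial I(0)=\Theta$.

\subsection*{Part (b)}

Suppose that $I$ is affine on a non-degenerate segment in $\inter(\dom
I)$. A subgradient $k$ of $I$ at the midpoint is then a subgradient at
both endpoints. By (C1) both endpoints lie in $\partial z(k)$, which
contradicts differentiability. So $I$ is strictly convex on
$\inter(\dom I)$.

By (C2) and (C1), each $w\in\inter(\dom I)$ equals $\nabla z(k)$ for
some $k$. If $w\ne0$, then $k$ does not minimize $z$, so
$k\in\Theta^c$ and $w\in\Uo$.

\subsection*{Part (c)}

If $z$ is not differentiable at $k$, then $k\in\Theta$. By
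(\ref{Theta}), $k$ minimizes $z$ and no point of $\Theta^c$ does, so
$0\notin\Uo$. The convex set $\partial z(k)$ contains $0$ and, by
(C3), some $w\ne0$. It thus contains the segment from $w/2$ to $w$.
This segment lies in $\inter(\dom I)$ by lemma \ref{lem:sub}, and $I$
is affine on it by (C1).

\section{Proof of theorem \ref{conv}}
\label{app:conv}

The function $I$ is non-negative, and its zero set is $\partial z(0)$
by (C1). By lemma \ref{lem:J}, $I$ is lower semicontinuous and is
infinite outside the compact ball $\{\|w\|\le M\}$.

Suppose that $\partial z(0)$ is a singleton. Its element is $\rho$, by
(\ref{Theta}) if $0\in\Theta$ and by (\ref{Hess}) otherwise. Then $I$
has a positive infimum on $\{w:\|w-\rho\|\ge\delta\}$ for each
$\delta>0$, and part (c) of theorem \ref{main} gives exponential
convergence.

Suppose that $\partial z(0)$ is not a singleton. Then $I$ has a zero
$w_o\ne\rho$. For $0<\delta<\|w_o-\rho\|$, part (b) of theorem
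\ref{main} applied to $\{w:\|w-\rho\|>\delta\}$ gives
$t^{-1}\ln\pi_t(\delta)\to0$, so the convergence is not exponential.

It remains to prove part (a) in this second case, and here we follow
Ref.~\cite{Models}. By lemma \ref{lem:sub}, $q_0$ is a probability
distribution with support $\Su$ and finite mean $\bar s$. Let
$\mathbb{Q}$ be a law under which the waiting times are independent
with distribution $q_0$. If $s_1+\cdots+s_n=t$, then
$\prod_iq_0(s_i)=e^{-z(0)t}\prod_ia(s_i)$. Therefore
\[
\pi_t(\delta)=\mathbb{Q}\big[\|W_t/t-\nu(0)\|\ge\delta\,\big|\,U_t=1\big]
\le\frac{\mathbb{Q}\big[\|W_t/t-\nu(0)\|\ge\delta\big]}{\mathbb{Q}[U_t=1]}.
\]
Since $\gcd\Su=1$, the denominator tends to $1/\bar s>0$ by the
renewal theorem (\cite{Feller}, chapter XIII). Let $N_t$ be the number
of renewals by $t$. The strong law of large numbers gives
$N_t/t\to1/\bar s$ and $W_t/N_t\to\sum_sf(s)\,q_0(s)$
$\mathbb{Q}$-almost surely. So $W_t/t\to\nu(0)$ $\mathbb{Q}$-almost
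surely, and the numerator tends to $0$.

\begin{thebibliography}{99}

\bibitem{Models} Zamparo M 2019 Large deviations in renewal models of
statistical mechanics {\it J. Phys. A: Math. Theor.} {\bf 52} 495004
(arXiv:1904.04602)

\bibitem{Giac} Giacomin G 2007 {\it Random Polymer Models} (London:
Imperial College Press)

\bibitem{Discrete} Zamparo M 2021 Large deviations in discrete-time
renewal theory {\it Stoch. Process. Appl.} {\bf 139} 80--109
(arXiv:1903.03527)

\bibitem{Quenched} den Hollander F and Zamparo M 2023 Quenched large
deviations in renewal theory (arXiv:2309.07502)

\bibitem{LMZ} Lefevere R, Mariani M and Zambotti L 2011 Large
deviations for renewal processes {\it Stoch. Process. Appl.} {\bf 121}
2243--71 (arXiv:1009.2659)

\bibitem{Continuous} Zamparo M 2023 Large deviation principles for
renewal-reward processes {\it Stoch. Process. Appl.} {\bf 156} 226--45
(arXiv:2111.01679)

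\bibitem{CS} Csisz\'ar I and Shields P C 1996 Redundancy rates for
renewal and other processes {\it IEEE Trans. Inf. Theory} {\bf 42}
2065--72

\bibitem{ChenMa} Chen X and Ma Y 2026 Polynomial-time minimax
prediction for stationary renewal processes (arXiv:2611.01430)

\bibitem{Ruelle} Ruelle D 1965 Correlation functionals {\it J. Math.
Phys.} {\bf 6} 201--20

\bibitem{Lanford} Lanford O E 1973 Entropy and equilibrium states in
classical statistical mechanics {\it Statistical Mechanics and
Mathematical Problems} (Lecture Notes in Physics vol 20) (Berlin:
Springer) pp 1--113

\bibitem{BZ} Bahadur R R and Zabell S L 1979 Large deviations of the
sample mean in general vector spaces {\it Ann. Probab.} {\bf 7}
587--621

\bibitem{CP} Cerf R and Petit P 2011 A short proof of Cram\'er's
theorem in $\Rl$ {\it Amer. Math. Monthly} {\bf 118} 925--31

\bibitem{Brezis} Brezis H 2011 {\it Functional Analysis, Sobolev
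Spaces and Partial Differential Equations} (New York: Springer)

\bibitem{Rock} Rockafellar R T 1970 {\it Convex Analysis} (Princeton:
Princeton University Press)

\bibitem{Feller} Feller W 1968 {\it An Introduction to Probability
Theory and Its Applications} vol 1, 3rd edn (New York: Wiley)

\end{thebibliography}

\end{document}
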